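\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator{\id}{id}
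\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fl}{Fl}
\begin{document}
\begin{center}
{\bf\Large Manifolds of mappings without local additions\\[1mm]
and on non-compact domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $M=M_1\times\cdots\times M_n$ be a product of finite-dimensional smooth manifolds and $\alpha\in(\N_0\cup\{\infty\})^n$. For compact $M$, we show that $C^\alpha(M,N)$ has a canonical smooth manifold structure for \emph{every} smooth manifold $N$ modeled on locally convex spaces. No local addition is required. For non-compact, $\sigma$-compact $M$ and a separable metrizable target which is finite-dimensional or modeled on $\ell^2$, we show that a canonical structure exists if and only if $C(M,N)$ has the homotopy type of a CW complex. The manifold $C^\alpha(M,N)$ is then diffeomorphic to an open subset of a Fr\'echet space. For a finite-dimensional Lie group $G$, this decides when $C^\alpha(M,G)$ is a Lie group in the compact-open $C^\alpha$-topology.
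\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Since the work of Eells \cite{Eel}, charts for a space of mappings $M\to N$ have usually been obtained from an exponential map of the target. For targets modeled on locally convex spaces, a local addition takes its place (see \cite{Mic,KaM,AGS}), and this assumption is still made in the recent monograph \cite[\S4.4]{GaN}.

Gl\"ockner and Schmeding \cite[Theorem~1.1]{GS} considered $C^\alpha$-maps on a product $M=M_1\times\cdots\times M_n$, which have order of differentiability $\alpha_j$ in the $j$th variable. They constructed a canonical manifold structure on $C^\alpha(M,N)$ under two hypotheses: $M$ is compact, and $N$ is the union of an upward directed family of open submanifolds with local additions. Our first result removes the second hypothesis.

\begin{thm}\label{thmA}
Let $M=M_1\times\cdots\times M_n$ be a product of compact smooth manifolds with rough boundary and $\alpha\in(\N_0\cup\{\infty\})^n$. For every smooth manifold $N$ modeled on locally convex spaces, $C^\alpha(M,N)$ admits a canonical smooth manifold structure. The following maps are $C^\infty$-diffeomorphisms for the canonical structures:
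\begin{itemize}
\item[\rm(a)] $TC^\alpha(M,N)\to C^\alpha(M,TN)$, $v\mapsto (T\ve_x(v))_{x\in M}$, where $\ve_x(f):=f(x)$;
\item[\rm(b)] $C^\beta(L,C^\alpha(M,N))\to C^{\beta,\alpha}(L\times M,N)$, $g\mapsto g^\wedge$, for each product $L$ of $k$ compact smooth manifolds with rough boundary and each $\beta\in(\N_0\cup\{\infty\})^k$.
\end{itemize}
\end{thm}

Here $g^\wedge(x,y):=g(x)(y)$, and we used the following concept from \cite[Definition~1.2]{GS}.

\begin{defn}
A smooth manifold structure on $C^\alpha(M,N)$ is \emph{canonical} if it induces the compact-open $C^\alpha$-topology and has the following property. For every finite product $L$ of smooth manifolds with rough boundary modeled on locally convex spaces, and every multi-index $\beta$, a map $g\colon L\to C^\alpha(M,N)$ is $C^\beta$ precisely when $g^\wedge$ is $C^{\beta,\alpha}$.
\end{defn}

Theorem~\ref{thmA} rests on an existence theorem for local additions, whose proof uses neither differential equations nor an inverse function theorem.

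\begin{thm}\label{thmB}
Let $N$ be a smooth manifold modeled on locally convex spaces.
\begin{itemize}
\item[\rm(a)] Each compact subset of $N$ has an open neighbourhood which admits a local addition.
\item[\rm(b)] If $N$ has a locally finite smooth partition of unity subordinate to a cover by chart domains, then $N$ admits a local addition.
\end{itemize}
\end{thm}

Compactness of $M$ cannot simply be dropped. For instance, the path components of $C^\infty(M,{\mathbb S}^1)$ are not open if $M$ is a surface of infinite genus (cf.\ \cite[Remark~IV.13]{NaW}). We show that, for a large class of targets, the only obstruction is homotopy-theoretic. Let us call a separable metrizable smooth manifold a \emph{Hilbert manifold} if it is modeled on $\ell^2$ or on some $\R^q$ with $q\geq1$. We say that a topological space has \emph{CW type} if it is homotopy equivalent to a CW complex.

\begin{thm}\label{thmC}
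Let $M=M_1\times\cdots\times M_n$ be non-compact, where each $M_j$ is a $\sigma$-compact smooth manifold with corners of finite dimension $m_j\geq1$. Let $\alpha\in(\N_0\cup\{\infty\})^n$ and let $N$ be a Hilbert manifold. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $C^\alpha(M,N)$ admits a canonical smooth manifold structure.
\item[\rm(b)] With the compact-open $C^\alpha$-topology, $C^\alpha(M,N)$ is a topological manifold modeled on locally convex spaces.
\item[\rm(c)] With the compact-open topology, $C(M,N)$ has CW type.
\end{itemize}
If they hold, then the canonical manifold $C^\alpha(M,N)$ is diffeomorphic to an open subset of $C^\alpha(M,\R)$ if $\dim N<\infty$, and of $C^\alpha(M,\ell^2)$ otherwise. In either case, for fixed $M$ and $\alpha$, its diffeomorphism type depends only on the homotopy type of $C(M,N)$.
\end{thm}

Condition (c) does not involve $\alpha$. It holds for all $N$ if $M$ is dominated by a finite complex, by Milnor's theorem \cite{Mil} (see \cite{Smr} for this and for many further cases). Thus it holds for the interior of any compact manifold with boundary and for any contractible $M$.

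\begin{cor}\label{corD}
Let $M$ and $\alpha$ be as in Theorem~{\rm\ref{thmC}}, and let $G$ be a Lie group which is a Hilbert manifold. The compact-open $C^\alpha$-topology on $C^\alpha(M,G)$ underlies a Lie group structure if and only if $C(M,G)$ has CW type. In this case, the canonical manifold structure makes $C^\alpha(M,G)$ a $C^0$-regular Lie group and is compatible with evaluations.
\end{cor}

For Banach targets and finite order of differentiability, manifolds of mappings were constructed without sprays by Krikorian \cite{Kri}. The topological counterpart of Theorem~\ref{thmC} is due to Smrekar and Yamashita \cite{SaY}: under mild restrictions, a space of continuous maps is a topological $\ell^2$-manifold exactly if it has CW type. Their result does not provide smooth charts.

Smooth structures for non-compact $M$ were known in special situations. Neeb and Wagemann \cite{NaW} treated $C^\infty(M,G)$ for regular $G$ if $M$ is one-dimensional, if $M\cong\R^k\times C$ with $C$ compact, or if the universal cover of $G$ is diffeomorphic to a locally convex space. In \cite[Theorem~1.3]{GS}, the target is a $C^r$-regular Lie group, and each non-compact factor $M_j$ is one-dimensional with $\alpha_j\geq r+1$. Zhang and Zhou \cite{ZaZ} linearized spaces of based maps on cubes and on $\R^n$. These results do not cover $C(\R,{\rm SU}(2))$, nor $C^\infty(M,{\rm SU}(2))$ for a thrice-punctured sphere $M$. By Corollary~\ref{corD}, both are Lie groups. On the other hand, we prove nothing for non-compact $M$ and targets which are not Hilbert manifolds, so the results of \cite{NaW} and \cite{GS} on general regular Lie groups are not subsumed.

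Several classical devices enter the proofs. Local additions are glued by the rescaling $t^{-1}g(tv)$ familiar from the uniqueness of tubular neighbourhoods. For Theorem~\ref{thmC}, we show that a smooth homotopy equivalence yields an isomorphism after multiplication with a Fr\'echet space, in the spirit of Mazur \cite{Maz}. The argument combines the development of paths (also used in \cite{NaW,ZaZ}) with the Eilenberg swindle, known to analysts as Pe{\l}czy\'nski's decomposition method. We then show that the extra factor is absorbed by $C^\alpha(M,N)$.

\section{Preliminaries and conventions}

We use Bastiani's differential calculus and the notation of \cite{GS}. Manifolds are Hausdorff, targets have no boundary, and $I:=[0,1]$. A map on a product is $C^\alpha$ if, in charts, its iterated directional derivatives of orders $\leq\alpha_j$ in the $j$th variable (for all $j$ simultaneously) exist and are continuous \cite{Alz}. Spaces of such maps carry the compact-open $C^\alpha$-topology \cite[Definition~3.4]{GS}. We write $0$ and $\infty$ for the constant multi-indices.

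\begin{numba}
The following facts will be used.
\begin{itemize}
\item[(F1)] If $f$ is $C^\beta$ and $g$ is smooth, then $g\circ f$ is $C^\beta$. A map to a product is $C^\beta$ if its components are so. Factors of the domain may be permuted together with the entries of $\beta$. See \cite[3.5, 3.8, 3.16]{Alz}.
\item[(F2)] For locally compact $M$ and a locally convex space $V$, the map $g\mapsto g^\wedge$ is an isomorphism $C^\beta(L,C^\alpha(M,V))\to C^{\beta,\alpha}(L\times M,V)$ of locally convex spaces \cite[Lemma~3.13]{GS}.
\item[(F3)] If $S\sub N$ is a submanifold, then $C^\alpha(M,S)$ carries the topology induced by $C^\alpha(M,N)$. The identity map is a diffeomorphism between any two canonical structures. See \cite[Lemmas~3.9 and 4.3]{GS}.
\item[(F4)] If $M$ is compact and $N$ admits a local addition, then $C^\alpha(M,N)$ has a canonical structure and Theorem~\ref{thmA}\,(a) holds \cite[Theorems~1.1 and 5.14]{GS}. For canonical structures, pushforwards $g_*$ by smooth maps are smooth, and the map in Theorem~\ref{thmA}\,(b) is a diffeomorphism \cite[4.6, 4.13]{GS}.
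\item[(F5)] Let $V$ be a separable Fr\'echet space whose topology is given by Hilbert seminorms, or the product of such a space with $c_0$. Then $V$ has smooth bump functions, so each open cover of an open subset of $V$ has a subordinate smooth partition of unity (see \cite{BaF} and \cite[Theorem~16.10]{KaM}).
\end{itemize}
\end{numba}

For non-compact domains, we must work with sets which are not yet known to be manifolds.

\begin{numba}
Let $\Delta:=\{0\}\cup\{1/j\colon j\in\N\}$ and let $L$ be a finite product of smooth manifolds with rough boundary. A map $p\colon\Delta\times L\to V$ to a Fr\'echet space is called $C^{0,\beta}$ if each $p(t,\cdot)$ is $C^\beta$ and the derivatives in question are jointly continuous in all variables, including $t$. Equivalently, the extension of $p$ to $I\times L$ which is affine on each gap of $\Delta$ is $C^{0,\beta}$. Hence (F1) and (F2) apply to such maps as well.

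An \emph{embedded space} is a subset $Z$ of a Fr\'echet space $V$. Its \emph{$C^{0,\beta}$-plots} are the $C^{0,\beta}$-maps $\Delta\times L\to V$ with image in $Z$. A map between embedded spaces is a \emph{morphism} if it takes $C^{0,\beta}$-plots to $C^{0,\beta}$-plots, for all $L$ and $\beta$. We write $\cong$ for isomorphism. Subsets, countable products and countable fibre products of embedded spaces are embedded spaces. An isomorphism \emph{over $Y$} is one which respects given morphisms to $Y$.

\emph{Homotopy} of morphisms $Z\to Z'$ is the smallest equivalence relation $\simeq$ such that $h(\cdot,0)\simeq h(\cdot,1)$ for each morphism $h\colon Z\times I\to Z'$. It is compatible with composition.
\end{numba}

\begin{la}\label{category}
Let $M$ be as in Theorem~{\rm\ref{thmC}}.
\begin{itemize}
\item[\rm(a)] Morphisms are continuous. A map which locally extends to smooth maps on open subsets of the ambient Fr\'echet space is a morphism.
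\item[\rm(b)] For an embedded space $Z\sub V$, put $C^\alpha(M,Z):=\{f\in C^\alpha(M,V)\colon f(M)\sub Z\}$. Then $p$ is a $C^{0,\beta}$-plot of $C^\alpha(M,Z)$ if and only if $p^\wedge$ is a $C^{0,\beta,\alpha}$-plot of $Z$. Thus $C^\alpha(M,\cdot)$ is a functor on embedded spaces which preserves products, fibre products and homotopy.
\item[\rm(c)] Let $N$ be a submanifold of a Hilbert space. If the embedded space $C^\alpha(M,N)$ is isomorphic to an open subset $U$ of a Fr\'echet space, then the manifold structure transported from $U$ is canonical.
\end{itemize}
\end{la}
\begin{proof}
If $L$ is a point, then plots are convergent sequences. So morphisms are continuous, and the rest of (a) is (F1). Part (b) follows from (F2). Ordinary $C^\beta$-maps are the plots which do not depend on the $\Delta$-variable. Hence (c) follows from (a), (b) and (F3).
\end{proof}

\section{Local additions and compact domains}

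Let $N$ be a smooth manifold and $\pi\colon TN\to N$ the bundle projection.

\begin{defn}
Let $A\sub N$ be open. A \emph{local addition over $A$} is a $C^\infty$-diffeomorphism $\theta=(\pi,\Sigma)\colon U\to U'$ from an open neighbourhood $U\sub TA$ of the zero section onto an open subset $U'\sub A\times N$, such that $\Sigma(0_p)=p$ and $T_{0_p}(\Sigma|_{U\cap T_pN})=\id$ for all $p\in A$. We write $\theta^p:=\theta|_{U\cap T_pN}$.
\end{defn}

The restriction of $\Sigma$ to $\theta^{-1}(A\times A)$ is then a normalized local addition on the manifold $A$ in the usual sense \cite[Definition~5.6]{GS}. Local additions over $A$ restrict to local additions over open subsets of $A$. Each chart $\varphi$ yields a local addition over its domain, namely $\Sigma(v):=\varphi^{-1}(\varphi(\pi(v))+d\varphi(v))$.

\begin{la}\label{glue}
Let $\theta_i\colon U_i\to U_i'$ be a local addition over $A_i$ for $i\in\{0,1\}$, and $A:=A_0\cup A_1$. Let $h\colon A\to[0,1]$ be smooth with $\supp(h)\sub A_1$ and $\supp(1-h)\sub A_0$, the supports being taken in $A$. Then there is a local addition $\theta$ over $A$ such that $\theta^p=\theta_0^p$ whenever $h(p)=0$.
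\end{la}
\begin{proof}
Let $B:=A_0\cap A_1$. The map $g:=\theta_0^{-1}\circ\theta_1\colon\Omega\to\Omega'$ is a fibre-preserving diffeomorphism between open neighbourhoods of the zero section of $TB$. It fixes the zero section, and its fibre derivative there is the identity. On the open set $\{(t,v)\in\R\times TB\colon tv\in\Omega\}$, define
\[
g_t(v):=t^{-1}g(tv)\quad\mbox{if $t\neq0$},\qquad g_0(v):=v.
\]
In a chart, $g(p,v)=(p,G(p,v))$ with $G(p,0)=0$. The fibre component of $g_t(p,v)$ is the difference quotient $t^{-1}(G(p,tv)-G(p,0))$, extended to $t=0$ by the directional derivative. The extended difference quotient of a smooth map between open subsets of locally convex spaces is smooth \cite[\S7]{BGN}. So $g_t(v)$ is smooth in $(t,v)$. The same holds for $(g^{-1})_t$, which is inverse to $g_t$. Therefore
\[
\tilde g(v):=g_{h(\pi(v))}(v)
\]
is a fibre-preserving diffeomorphism from $\{v\colon h(\pi(v))v\in\Omega\}$ onto $\{v\colon h(\pi(v))v\in\Omega'\}$. It fixes the zero section with fibre derivative $\id$. Hence $\theta_B:=\theta_0\circ\tilde g$, defined on $\tilde g^{-1}(U_0)$, is a local addition over $B$.

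Let $p\in B$. If $h(p)=0$, then $\theta_B^p=\theta_0^p$. If $h(p)=1$, then $\theta_B^p$ is a restriction of $\theta_1^p$. Now consider $\theta_B$ over $B$, the map $\theta_0$ over $A\setminus\supp(h)$, and $\theta_1$ over $A\setminus\supp(1-h)$. These three open sets cover $A$, and the maps agree wherever two of them are defined. So they combine to a local diffeomorphism $\theta$. On each fibre, $\theta$ coincides with one of the three maps. Thus $\theta$ is injective, and hence a local addition over $A$.
\end{proof}

\begin{proofof}{Theorem~\ref{thmB}}
(a) A compact set is a finite union of compact subsets of chart domains. By induction, it suffices to find a local addition over a neighbourhood of $C=C_0\cup C_1$, where $C_i\sub A_i$ is compact, there is a local addition over $A_0$, and $A_1$ is a chart domain.

Choose a compact set $Q\sub C\cap A_1$ which is a neighbourhood of $C_1$ in $C$. The closure $R$ of $C\setminus Q$ misses $C_1$, whence $R\sub C_0$. Two disjoint compact subsets of a locally convex space have disjoint images under some continuous linear map to some $\R^q$, by the Hahn--Banach theorem and compactness of their difference set. So there is a smooth function $h_1\colon A_1\to[0,1]$ which is $1$ near $C_1$ and vanishes on an open set $Z\sub A_1$ containing $Q\cap R$.

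The disjoint compact sets $Q\setminus Z$ and $R\setminus Z$ have disjoint open neighbourhoods $W_1\sub A_1$ and $W_0\sub A_0$, respectively. Define a smooth function $h$ by $h:=h_1$ on $W_1\cup Z$ and $h:=0$ on $W_0\cup Z$. The interior $W$ of $h^{-1}(1)$ contains $C_1$, so that
\[
A:=(W_0\cup Z\cup W_1)\cap(A_0\cup W)
\]
is an open neighbourhood of $C$. We have $h=0$ near each point of $A\setminus A_1$ and $h=1$ near each point of $A\setminus A_0$. Thus Lemma~\ref{glue} applies to $A\cap A_0$, $A\cap A_1$ and $h|_A$.

(b) Let $(h_i)$ be the partition of unity, with $\supp(h_i)$ contained in a chart domain $U_i$. Put $q:=\sum_ih_i^2$. Since $0<q\leq\max_ih_i$, the open sets $W_i:=\{h_i>q/2\}$ cover $N$. Composing $h_i/q$ with a step function, we get a smooth function $k_i\colon N\to[0,1]$ with $k_i|_{W_i}=1$ and $\supp(k_i)\sub\supp(h_i)$.

Well-order the indices. Given a local addition over $A_0:=\bigcup_{j<i}W_j$, apply Lemma~\ref{glue} with $A:=A_0\cup W_i$, $A_1:=A\cap U_i$ and $h:=k_i|_A$. This yields a local addition over $A$ which agrees with the given one over $A_0\setminus\supp(h_i)$. By local finiteness, only finitely many changes occur near any point. So the construction passes to limit stages, and transfinite recursion gives a local addition over $N$.
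\end{proofof}

\begin{proofof}{Theorem~\ref{thmA}}
Let $W$ range through the open subsets of $N$ which admit a local addition. The sets $C^\alpha(M,W)$ are open in the Hausdorff space $C^\alpha(M,N)$, and they cover it by Theorem~\ref{thmB}\,(a). Each has a canonical structure by (F4). Any two of them induce canonical structures on their intersection $C^\alpha(M,W\cap W')$, and these agree by (F3). We obtain a smooth manifold structure on $C^\alpha(M,N)$ with the correct topology.

Let $g\colon L\to C^\alpha(M,N)$ be a map such that $g$ or $g^\wedge$ is continuous. As $M$ is compact, each point of $L$ has an open product neighbourhood which $g$ maps into one of the sets $C^\alpha(M,W)$. On this neighbourhood, $g$ is $C^\beta$ if and only if $g^\wedge$ is $C^{\beta,\alpha}$. So the structure is canonical.

Assertion (a) holds over each $C^\alpha(M,W)$ by (F4), hence globally. By what has been shown, applied also to the target $C^\alpha(M,N)$, all spaces in (b) have canonical structures. So (b) follows from (F4).
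\end{proofof}

\section{Path spaces and stable isomorphisms}\label{sec-paths}

From now on, $M$ and $\alpha$ are as in Theorem~\ref{thmC}, and $H$ denotes $\R^d$ (with $d\geq1$) or $\ell^2$.

\begin{numba}\label{setting}
Let $m:=m_1+\cdots+m_n$. We regard $\R^m$ and $D:=[-1,1]^m$ as products of $n$ factors of dimensions $m_1,\ldots,m_n$, and put
\[
E:=C^\alpha(D,H)^\N.
\]
Then $E\cong E\times E\cong E^\N$. For $H=\R^d$, the isomorphism class of $E$ does not depend on $d$.

As $M$ is non-compact, we can fix open embeddings $\kappa_l\colon\R^m\to M$ for $l\in\N$, each a product of inverse charts of the factors, whose images are pairwise disjoint and form a locally finite family.

For each Fr\'echet space $V$, there is a continuous linear extension operator $\cE\colon C^\alpha(D,V)\to C^\alpha(\R^m,V)$ whose values are supported in $[-2,2]^m$. For $n=1$, this is Seeley's operator (see \cite{Glo} for vector-valued functions) followed by a cut-off. In general, extend one factor at a time, using (F2).

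Finally, let $r_j:=4^{-j-1}$ and $\iota_j(x):=r_j(x+(4,0,\ldots,0))$ for $j\in\N$ and $x\in\R^m$. The sets $\iota_j([-2,2]^m)$ are pairwise disjoint subsets of $D\setminus\{0\}$.
\end{numba}

\begin{numba}
We shall need spaces of paths small enough to be absorbed by $E$. Their choice depends on $\alpha$.

\emph{Case I: all $\alpha_j$ are infinite.} Let $\lambda:=s$ be the space of rapidly decreasing sequences, and $\cB(V):=C^\infty(I,V)$ for a Fr\'echet space $V$.

\emph{Case II: some $\alpha_j$ is finite.} Let $\lambda:=c_0$. For a Banach space $V$, let $\cB(V)$ be the little H\"older space of all $u\colon I\to V$ such that $\|u(t)-u(t')\|/|t-t'|^{1/2}\to0$ uniformly as $|t-t'|\to0$. It is a Banach space in the H\"older norm.
\end{numba}

\begin{la}\label{swindle}
Let $F$ and $F'$ be embedded spaces over $Y$, and let $W$ be a Fr\'echet space with $W\times E\cong E$. If $F\times_YF'\cong Y\times W$ over $Y$, then $F\times E\cong Y\times E$ over $Y$.
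\end{la}
\begin{proof}
Replacing $F'$ with $F'\times E$, we may assume that $W=E$. Let $Q$ be the countable fibre power of $F\times_YF'$ over $Y$. Then $Q\cong Y\times E^\N\cong Y\times E$ over $Y$. Shifting the $F$-coordinates gives $Q\cong F\times_YQ\cong F\times E$ over $Y$.
\end{proof}

The next lemma is proved in Appendix~\ref{app}.

\begin{la}\label{linear}
As Fr\'echet spaces, $C^\alpha(M,H)\cong E$, and $W\times E\cong E$ if $W$ is one of $\lambda$, $\cB(\lambda)$ and $C^\alpha(M,\cB(H))$.
\end{la}

\begin{defn}
A \emph{path structure} on an embedded space $X$, with \emph{control space} a Fr\'echet space $W$, is an embedded space $PX$ with morphisms $e_0,e_1\colon PX\to X$ having the properties below. We write $c\colon x\lto x'$ if $c\in PX$, $e_0(c)=x$ and $e_1(c)=x'$.
\begin{itemize}
\item[(P1)] For each $i\in\{0,1\}$, we have $PX\cong X\times W$ over $X$, where $PX$ is mapped to $X$ by $e_i$.
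\item[(P2)] $e_0\simeq e_1$.
\item[(P3)] If $a\simeq a'$ and $b\simeq b'$ are morphisms $Z\to X$, then, over $Z$,
\[
\{(z,c)\mid c\colon a(z)\lto b(z)\}\cong\{(z,c)\mid c\colon a'(z)\lto b'(z)\}.
\]
\end{itemize}
\end{defn}

\begin{prop}\label{mazur}
Let $X$ and $Y$ be homotopy equivalent embedded spaces with path structures, whose control spaces satisfy $W_X\times E\cong E\cong W_Y\times E$. Then $X\times E\cong Y\times E$.
\end{prop}
\begin{proof}
Let $\phi\colon X\to Y$ and $\psi\colon Y\to X$ be homotopy inverse morphisms. The letters $w,y$ will denote points of $Y$, while $x\in X$, $\gamma\in PY$ and $c\in PX$. Consider
\[
F:=\{(w,x,\gamma)\mid\gamma\colon w\lto\phi(x)\},\qquad
F':=\{(w,y,c)\mid c\colon\psi(w)\lto\psi(y)\}
\]
as spaces over $Y$ via $w$. By (P1), $F\cong X\times W_Y$.

As functions on $F\times Y$, we have $\psi(w)\simeq\psi(\phi(x))\simeq x$, by (P2). So (P3) for $X$ gives
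\[
F\times_YF'\cong\{(w,x,y,\gamma,c)\mid\gamma\colon w\lto\phi(x),\;\,c\colon x\lto\psi(y)\}.
\]
As functions on $\{(w,x,y,c)\mid c\colon x\lto\psi(y)\}$, we have $\phi(x)\simeq\phi(\psi(y))\simeq y$. So (P3) for $Y$ gives
\[
F\times_YF'\cong\{(w,x,y,\gamma,c)\mid\gamma\colon w\lto y,\;\,c\colon x\lto\psi(y)\}.
\]
In the last space, $w$ and $y$ are determined by $\gamma$, and $x$ is determined by $c$. Using (P1) twice, we find that it is isomorphic to $PY\times W_X\cong Y\times W_Y\times W_X$. All of these isomorphisms preserve $w$. By Lemma~\ref{swindle},
\[
Y\times E\cong F\times E\cong X\times W_Y\times E\cong X\times E.
\]
\end{proof}

\begin{numba}\label{gauge}
Let $(B,\Lambda)$ be $(H,H)$ or $(c_0,\lambda)$. Let $O_B\sub B$ be open and $O:=O_B\cap\Lambda$, which is open in $\Lambda$. By (F5), there is a smooth function $\rho\colon O_B\to\,]0,1]$ such that the open ball in $B$ of radius $2\rho(y)$ around $y$ lies in $O_B$, for each $y\in O_B$.
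\end{numba}

\begin{la}\label{paths}
In the situation of {\rm\ref{gauge}}, $O$ has a path structure with control space $\cB(\Lambda)$, and $C^\alpha(M,O)$ has one with control space $C^\alpha(M,\cB(\Lambda))$.
\end{la}
\begin{proof}
Let $\cB^1(V)\cong V\times\cB(V)$ be the space of $C^1$-curves $\gamma\colon I\to V$ with $\dot\gamma\in\cB(V)$. For open $U\sub V$, let $PU\sub\cB^1(V)$ be the open set of curves in $U$.

If $g\colon U\to V'$ is smooth, then so is $g_*\colon PU\to\cB^1(V')$. In Case~I, this follows from (F4). In Case~II, the derivative of $g\circ\gamma$ is $(g'\circ\gamma)\dot\gamma$. Here $g'\circ\gamma\in C^1(I,L(V,V'))$ depends smoothly on $\gamma$, and the pointwise product $C^1(I,L(V,V'))\times\cB(V)\to\cB(V')$ is continuous and bilinear.

Step 1. We claim that the smooth map
\[
\delta\colon PO\to O\times\cB(\Lambda),\qquad\gamma\mapsto(\gamma(0),\dot\gamma/(\rho\circ\gamma))
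\]
is a diffeomorphism. For $y\in O_B$ and $u\in C(I,B)$, consider the initial value problem
\begin{equation}\label{ode}
\dot\gamma(t)=\rho(\gamma(t))\,u(t),\qquad\gamma(0)=y
\end{equation}
in $B$. A solution has bounded speed. By the choice of $\rho$ and Gronwall's inequality, its distance from $B\setminus O_B$ is bounded below. So the unique maximal solution is defined on all of $I$.

The formula for $\delta$ therefore defines a smooth bijection $C^1(I,O_B)\to O_B\times C(I,B)$. Its derivatives are invertible, as linear differential equations are uniquely solvable. Thus $\gamma\in C^1(I,B)$ depends smoothly on $(y,u)$.

Now let $(y,u)\in O\times\cB(\Lambda)$. Then $\rho\circ\gamma$ depends smoothly on $(y,u)$ as an element of $C^1(I,\R)$. In Case~I, it does so as an element of $C^\infty(I,\R)$, as (\ref{ode}) shows by induction on the order. These algebras act continuously on $\cB(\Lambda)$. So $\gamma=y+\int_0^{\,\cdot}(\rho\circ\gamma)u$ lies in $PO$ and depends smoothly on $(y,u)$. This proves the claim.

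Step 2. Let $\Phi(y,u):=\delta^{-1}(y,u)(1)$ and $\bar u(t):=-u(1-t)$. The map $\Phi\colon O\times\cB(\Lambda)\to O$ is smooth, $\Phi(y,0)=y$, and $\Phi(\Phi(y,u),\bar u)=y$. Define
\[
\Theta\colon\cB(\Lambda)\times PO\to PO,\qquad\Theta(u,\gamma)(t):=\Phi(\gamma(t),tu).
\]
This map is smooth since $\Phi_*$ is smooth, and $\Theta(\bar u,\cdot)$ is inverse to $\Theta(u,\cdot)$. The path $\Theta(u,\gamma)$ starts at $\gamma(0)$ and ends at $\Phi(\gamma(1),u)$.

Step 3. Let $X:=C^\alpha(M,O)$ and $PX:=C^\alpha(M,PO)$, with $e_0,e_1$ induced by the endpoint maps. (For $O$ itself, omit $M$.) We use Lemma~\ref{category}\,(b) throughout. Property (P1) follows from Step~1 and reversal of paths. For (P2), push forward the homotopy $(\delta^{-1}(y,u),t)\mapsto\Phi(y,tu)$.

By reversal of paths, it suffices to prove (P3) if $a=a'$ and $b,b'$ are the ends of a single morphism $h\colon Z\times I\to X$. If $p$ is a $C^{0,\beta}$-plot of $Z$, then $h\circ(p\times\id_I)$ is a $C^{0,\beta,\infty}$-plot of $X$. Hence $z\mapsto(x\mapsto h(z,\cdot)(x))$ is a morphism $Z\to C^\alpha(M,C^\infty(I,O))\to PX$. Applying the second component of $\delta_*$, we get a morphism $u\colon Z\to C^\alpha(M,\cB(\Lambda))$ with $\Phi_*(b(z),u(z))=b'(z)$. Now $(z,c)\mapsto(z,\Theta_*(u(z),c))$ is the required isomorphism. Its inverse is obtained by using $\overline{u(z)}$ instead of $u(z)$.
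\end{proof}

\section{Smooth homotopy types}

Let $O\sub H$ be open and non-empty, let $\rho$ be as in \ref{gauge}, and write $X^\alpha:=C^\alpha(M,O)$. For $y\in O$, let $B_y\sub O$ be the open ball of radius $\rho(y)$ around $y$.

Smooth partitions of unity are not available on $X^\alpha$ in general. We therefore use a smoothing procedure which locally depends on only finitely many values of a function.

\begin{la}\label{smoothing}
The inclusion maps $X^\infty\to X^\alpha\to X^0$ are homotopy equivalences of embedded spaces.
\end{la}
\begin{proof}
We construct a morphism $S\colon X^0\to X^\infty$ whose restriction, considered as a morphism $X^\alpha\to X^\alpha$, is homotopic to the identity for every $\alpha$. Using this for $0$, $\alpha$ and $\infty$, the lemma follows.

Fix a metric on $M$. For $j\in\N$, choose a locally finite smooth partition of unity $(h_\nu)_{\nu\in\cI_j}$ on $M$ with non-empty compact supports $K_\nu$ of diameter $<1/j$, and pick $x_\nu\in K_\nu$. For $f\in X^0$, put
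\[
S_jf:=\sum_{\nu\in\cI_j}h_\nu\,f(x_\nu).
\]
For $t\in[j,j+1]$, let $S_tf:=(1-\vartheta(t-j))S_jf+\vartheta(t-j)S_{j+1}f$. Here $\vartheta\colon I\to I$ is smooth, equal to $0$ near $0$ and to $1$ near $1$.

Choose a smooth function $\omega\colon O\times H\to[0,1]$ which is $1$ near the diagonal and vanishes at $(y,z)$ unless $z\in B_y$. Define
\[
b_j(f,x):=\sum_{\nu\in\cI_j}h_\nu(x)\prod_\mu\omega(f(x_\nu),f(x_\mu)),
\]
where $\mu$ ranges through the finitely many indices in $\cI_j\sqcup\cI_{j+1}$ with $K_\mu\cap K_\nu\neq\emptyset$. Also put $b_j'(f,x):=b_j(f,x)\,\omega(f(x),S_jf(x))$. If $b_j(f,x)>0$, then $S_jf(x)$ and $S_{j+1}f(x)$ lie in a common ball $B_{f(x_\nu)}$. So $S_tf(x)\in O$ for all $t\in[j,j+1]$ in this case.

Each $(f_0,x_0)\in X^0\times M$ has a neighbourhood on which $b_j=b_j'=1$ for all large $j$. To see this, choose a convex open neighbourhood $W\sub O$ of $f_0(x_0)$ with $\omega|_{W\times W}=1$, and a compact neighbourhood $K$ of $x_0$ with $f_0(K)\sub W$. For $x$ in a small ball around $x_0$ and all large $j$, the relevant points $x_\nu,x_\mu$ lie in $K$. Hence $b_j(f,x)=b_j'(f,x)=1$ whenever $f(K)\sub W$.

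The following sums and products are therefore locally finite:
\[
\tau:=1+\sum_{j\geq1}\Big(1-\prod_{l\geq j}b_l\Big),\qquad
\tau':=1+\sum_{j\geq1}\Big(1-\prod_{l\geq j}b_l'\Big)\geq\tau.
\]
If $b_j(f,x)=0$, then $\tau(f,x)\geq j+1$, and likewise for $b_j'$ and $\tau'$. Thus $S_tf(x)\in O$ for all $t\geq\tau(f,x)$, and $S_tf(x)\in B_{f(x)}$ for all $t\geq\tau'(f,x)$.

Put $(Sf)(x):=S_{\tau(f,x)}f(x)$. Locally on $X^0\times M$, this is a smooth function of finitely many of the $h_\nu(x)$ and $f(x_\nu)$. So $S\colon X^0\to X^\infty$ is a morphism, by (F1) and Lemma~\ref{category}\,(b). For $\sigma\in I$, the expressions
\[
S_{(1-\sigma)\tau(f,x)+\sigma\tau'(f,x)}f(x)\qquad\mbox{and}\qquad(1-\sigma)S_{\tau'(f,x)}f(x)+\sigma f(x)
\]
take values in $O$. Locally, they are smooth functions of $\sigma$, of $f(x)$, and of finitely many of the $h_\nu(x)$ and $f(x_\nu)$. They define morphisms $X^\alpha\times I\to X^\alpha$ which together lead from $S$ to the identity.
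\end{proof}

\begin{la}\label{model}
If $X^0$ has CW type, then there is an open set $Y_0\sub c_0$, depending only on the homotopy type of $X^0$, such that $Y:=Y_0\cap\lambda$ and $X^\alpha$ are homotopy equivalent as embedded spaces.
\end{la}
\begin{proof}
Step 1. Being separable metrizable and of CW type, $X^0$ is homotopy equivalent to a countable locally finite simplicial complex $\cK$ \cite{Mil}. We take its vertices in $\N$ and realize $|\cK|$ in $\lambda$ using the unit vectors. For $y\in c_0$ with $\mu(y):=\sup_iy_i>0$, the set $J(y):=\{i\colon y_i\geq\mu(y)/2\}$ is finite and non-empty, and $J(y')\sub J(y)$ for $y'$ near $y$. Hence
\[
Y_0:=\{y\in c_0\colon\mu(y)>0\mbox{ and }J(y)\in\cK\}
\]
is open. It contains $|\cK|$.

For $y\in Y$, let $q(y)\in|\cK|$ be the sequence $(\max(0,y_i-\mu(y)/2))_i$ divided by its sum. The map $q$ is continuous, as it locally takes values in a fixed simplex. The sequences $y$ and $q(y)$ attain their maxima at the same indices, and $q(y)$ vanishes outside $J(y)$. So each $y'$ on the segment from $y$ to $q(y)$ satisfies $\mu(y')>0$ and $J(y')\sub J(y)$. Thus the segment lies in $Y$, and it lies in $|\cK|$ if $y\in|\cK|$. Consequently, $Y$ and $X^0$ are homotopy equivalent as topological spaces.

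Step 2. Let $Z$ be $X^\infty$ or $Y$. We claim:
\begin{quote}
$(*)$\quad Each continuous map $Z\to X^0$ is continuously homotopic to a morphism $Z\to X^\infty$. Two morphisms $Z\to X^\infty$ which are continuously homotopic in $X^0$ are homotopic as morphisms. The same holds with $Y$ in place of both $X^0$ and $X^\infty$.
\end{quote}
Embed $I\times M$ topologically in $\R^\N$ using countably many smooth functions. The topology of $C^\infty(M,H)$ is given by local Sobolev seminorms, so (F5) applies to the ambient space of $Z\times\R^\N$.

Let $G\colon Z\times I\times M\to O$ be continuous. The open sets $U_w:=\{w'\colon G(w)\in B_{G(w')}\}$ cover its domain. Choose a partition of unity $(k_i)$ with $\supp(k_i)\sub U_{w_i}$, obtained by restricting a smooth partition of unity on an open subset of the ambient space. Then $G_1:=\sum_ik_i\,G(w_i)$ defines a morphism $Z\times I\to X^\infty$, and $G_1(w)\in B_{G(w)}$ for all $w$.

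The linear homotopy from $G$ to $G_1$ stays in $O$, which gives the first assertion. If the two ends of $G$ are morphisms to $X^\infty$, then the linear homotopies joining them to the ends of $G_1$ are morphisms. This gives the second assertion. For maps to $Y$, omit $M$ and use balls in the norm of $c_0$.

Step 3. By Lemma~\ref{smoothing}, the inclusion $X^\infty\to X^0$ is a topological homotopy equivalence. So Step~1 gives continuous, mutually homotopy inverse maps between $X^\infty$ and $Y$. By $(*)$, we may replace them with morphisms, and their two composites are then homotopic to the identities as morphisms. Finally, $X^\infty$ and $X^\alpha$ are homotopy equivalent by Lemma~\ref{smoothing}.
\end{proof}

\section{Constructions for non-compact domains}

It remains to absorb the factor $E$. We do so by constructing an action of $E$ on $C^\alpha(M,N)$ which has a global cross section.

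\begin{la}\label{stable}
If $N\sub H=\R^d$ is a closed submanifold of positive dimension, then $C^\alpha(M,N)\cong C^\alpha(M,N)\times E$.
\end{la}
\begin{proof}
Step 1: a flow on convergent sequences. For $j\in\N$, let $y^j$ be the coordinate of $y\in\R^d$ whose index is congruent to $j$ modulo $d$. Let $\xi_j$ be the gradient of $y\mapsto y^j$ on $N$. It is bounded and $N$ is closed, so it has a global flow $\Fl^j$. Note that
\[
\frac{d}{dt}(\Fl^j_ty)^j=\|\xi_j(\Fl^j_ty)\|^2.
\]
At each point of $N$, some $\xi_i$ is non-zero. Hence there is a smooth function $\eta\colon N\to\,]0,\infty[$ such that each $y\in N$ has an index $i$ with
\begin{equation}\label{escape}
(\Fl^i_1y)^i-y^i>\eta(y)\qquad\mbox{and}\qquad(\Fl^i_{-1}y)^i-y^i<-\eta(y).
\end{equation}
Let $\chi\colon\R\to[-1,1]$ be smooth and non-decreasing, with $\chi=0$ near $0$ and $\chi(t)=\pm1$ for $\pm t\geq1$. Put $\ve_j:=r_j^j$, with $r_j$ as in \ref{setting}.

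Let $c(N)$ be the set of sequences $z=(z_j)$ in $N$ which converge to some $z_\infty\in N$, as a subset of the Banach space $c(\R^d)$ of convergent sequences. The group $\R$ acts on $c(N)$ via $t\cdot z:=(\Fl^j_{\ve_jt}z_j)_j$, without changing $z_\infty$. Define
\[
q(z):=\sum_{j=1}^\infty\Big(\ve_j(z_j^j-z_\infty^j)+\chi\Big(\frac{z_j^j-z_\infty^j}{\eta(z_\infty)}\Big)\Big),\qquad Q(z,t):=q(t\cdot z).
\]
Applying a tubular neighbourhood retraction $O\to N$ termwise, we extend $Q$ to the open subset $c(O)\times\R$ of $c(\R^d)\times\R$. Locally on this set, only finitely many $\chi$-terms are non-zero, and the remaining series converges uniformly with all derivatives. So $Q$ is smooth.

Fix $z\in c(N)$ and choose $i$ as in (\ref{escape}) for $y=z_\infty$. All terms of $Q(z,t)$ are non-decreasing in $t$. Since $\xi_i(z_\infty)\neq0$ and $(t\cdot z)_j\to z_\infty$, we have
\[
\partial_tQ(z,t)\geq\sum_j\ve_j^2\,\|\xi_j((t\cdot z)_j)\|^2>0.
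\]
For all large $j\equiv i$, the $j$th $\chi$-term is $0$ at $t=0$ and is $\pm1$ at $t=\pm1/\ve_j$, by (\ref{escape}). Hence $Q(z,t)\to\pm\infty$ as $t\to\pm\infty$. Thus $Q(z,\cdot)$ has a unique zero $\tau(z)$. By the implicit function theorem, $\tau$ is smooth on $c(O)$. On $c(N)$, we have
\begin{equation}\label{equiv}
\tau(t\cdot z)=\tau(z)-t.
\end{equation}

Step 2: an action in one chart. For $u\in C^\alpha(D,\R)$ and $i\in\{1,\ldots,d\}$, put
\[
w_i(u):=\sum_{j\equiv i}\ve_j\,(\cE u)\circ\iota_j^{-1}.
\]
Since $\sum_j\ve_jr_j^{-k}<\infty$ for every $k$, this defines a continuous linear map $w_i\colon C^\alpha(D,\R)\to C^\alpha(\R^m,\R)$, with values supported in $D$. For $f\in C^\alpha(\R^m,N)$, let
\[
(u\cdot f)(x):=\big(\Fl^1_{w_1(u)(x)}\circ\cdots\circ\Fl^d_{w_d(u)(x)}\big)(f(x)).
\]
The map $(u,f)\mapsto u\cdot f$ is a morphism. As the sets $\iota_j([-2,2]^m)$ are disjoint, only one of the flows is involved at any given $x$. So we have an action of the additive group $C^\alpha(D,\R)$, which changes maps only on $D$.

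For $x\in D$, put $\zeta(f)(x):=(f(\iota_j(x)))_j\in c(N)$. Each partial derivative $\partial^\gamma(f\circ\iota_j)=r_j^{|\gamma|}(\partial^\gamma f)\circ\iota_j$ allowed by $\alpha$ converges uniformly on $D$ as $j\to\infty$. So $\zeta$ is the restriction of a continuous linear map $C^\alpha(\R^m,\R^d)\to C^\alpha(D,c(\R^d))$. Moreover, $\zeta(u\cdot f)(x)=u(x)\cdot\zeta(f)(x)$. By (\ref{equiv}), the morphism
\[
\tau_0\colon C^\alpha(\R^m,N)\to C^\alpha(D,\R),\qquad f\mapsto\tau\circ\zeta(f)
\]
satisfies $\tau_0(u\cdot f)=\tau_0(f)-u$.

Step 3. Identify $E$ with $C^\alpha(D,\R)^\N$, and let its $l$th factor act on $X:=C^\alpha(M,N)$ through the chart $\kappa_l$. As the images of the $\kappa_l$ are disjoint and form a locally finite family, we get an action $E\times X\to X$ which is a morphism. The morphism $\Psi(f):=(\tau_0(f\circ\kappa_l))_l\in E$ satisfies $\Psi(u\cdot f)=\Psi(f)-u$. Therefore
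\[
X\to\Psi^{-1}(0)\times E,\qquad f\mapsto(\Psi(f)\cdot f,\Psi(f))
\]
is an isomorphism, with inverse $(g,u)\mapsto(-u)\cdot g$. Since $E\cong E\times E$, the assertion follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thmC}}
We first realize $N$ as a submanifold of some $H$ and find an open set $O\sub H$ which deformation retracts smoothly onto $N$, such that
\begin{equation}\label{reduce}
C^\alpha(M,N)\cong C^\alpha(M,O)\times E.
\end{equation}

If $\dim N<\infty$, embed $N$ as a closed submanifold of $H=\R^d$. Let $O$ be a tubular neighbourhood, diffeomorphic to the normal bundle. Then $O\times_NTN\cong N\times H$ over $N$. Applying the functor $C^\alpha(M,\cdot)$, we obtain
\[
C^\alpha(M,O)\times_{C^\alpha(M,N)}C^\alpha(M,TN)\cong C^\alpha(M,N)\times C^\alpha(M,H)
\]
over $C^\alpha(M,N)$. By Lemmas~\ref{swindle} and \ref{linear}, $C^\alpha(M,O)\times E\cong C^\alpha(M,N)\times E$. So (\ref{reduce}) follows from Lemma~\ref{stable}.

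Now let $N$ be modeled on $H=\ell^2$. Every separable metrizable smooth $\ell^2$-manifold is diffeomorphic to an open subset of $\ell^2$, and homotopy equivalent such manifolds are diffeomorphic \cite{BaK,EaE}. We may thus assume that $N=O$ is open in $H$, and we have $N\cong O\times H$. So (\ref{reduce}) follows from Lemma~\ref{linear}.

In both cases, $C^\alpha(M,N)$, $C^\alpha(M,O)$, $C(M,O)$ and $C(M,N)$ are homotopy equivalent, by Lemma~\ref{smoothing}.

The implication (a)$\Rightarrow$(b) is trivial. If (b) holds, then $C^\alpha(M,N)$ is a metrizable manifold modeled on locally convex spaces. Such a manifold has CW type \cite{Pal}, whence (c) holds.

Assume (c), and let $Y$ be as in Lemma~\ref{model}. By Lemmas~\ref{linear} and \ref{paths}, Proposition~\ref{mazur} applies to $C^\alpha(M,O)$ and $Y$. Together with (\ref{reduce}), it gives
\[
C^\alpha(M,N)\cong C^\alpha(M,O)\times E\cong Y\times E.
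\]
The right-hand side is open in the Fr\'echet space $\lambda\times E\cong E$. By Lemma~\ref{category}\,(c), this proves (a).

By Lemma~\ref{linear}, $E$ is isomorphic to $C^\alpha(M,\R)$ if $\dim N<\infty$, and to $C^\alpha(M,\ell^2)$ otherwise. As $Y$ depends only on $\alpha$ and the homotopy type of $C(M,N)$, the final assertions follow.
\end{proofof}

\section{Lie groups of mappings on non-compact domains}

Let $G$ be a Lie group with Lie algebra $\cg$, and suppose that $\cG:=C^\alpha(M,G)$ has a canonical structure. Then $\cG$ is a Lie group and the point evaluations $\ve_x$ are smooth \cite[Lemma~6.1]{GS}. The structure is \emph{compatible with evaluations} if $\phi(v):=(T\ve_x(v))_{x\in M}$ defines an isomorphism $\phi\colon T_e\cG\to C^\alpha(M,\cg)$ of locally convex spaces. In this case, $\cG$ is $C^r$-regular whenever $G$ is so \cite[Lemma~6.5]{GS}.
\medskip

\begin{proofof}{Corollary~\ref{corD}}
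The equivalence follows from Theorem~\ref{thmC} and the preceding remarks. Since Banach--Lie groups are $C^0$-regular, it remains to prove compatibility with evaluations.

Realize $G$ as a submanifold of $H$, so that $\cg\sub H$ is a closed vector subspace. The inclusion map $\iota\colon\cG\to C^\alpha(M,H)$ is smooth, and $\phi$ is its differential at $e$. So $\phi$ is a continuous linear map to $C^\alpha(M,\cg)$. It is surjective, because for $u\in C^\alpha(M,\cg)$ the curve $t\mapsto\exp_G\circ(tu)$ is smooth in $\cG$ and its velocity at $0$ is mapped to $u$.

To see that $\phi$ is injective, let $c\colon\R\to\cG$ be a smooth curve with $c(0)=e$ and $(\iota\circ c)'(0)=0$. Then $\tilde c(t):=c(\sqrt t)$ defines a $C^1$-curve $I\to C^\alpha(M,H)$. The structure being canonical, $\tilde c$ is also $C^1$ as a curve in $\cG$. From $c(t)=\tilde c(t^2)$ for $t\in I$, we get $\dot c(0)=0$.

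Thus $\phi$ is a continuous linear bijection between Fr\'echet spaces, and hence an isomorphism.
\end{proofof}

\appendix
\section{Details for Section~\ref{sec-paths}}\label{app}

\begin{proofof}{Lemma~\ref{linear}}
Write $W\prec W'$ if $W$ is isomorphic to a complemented subspace of $W'$. If $W\times W''\cong E$, then $E\cong W^\N\times(W'')^\N\cong W\times E$. Hence $W\prec E$ implies $W\times E\cong E$. We shall prove that, for each Fr\'echet space $V$,
\begin{equation}\label{lin1}
C^\alpha(M,V)\prec C^\alpha(D,V)^\N\prec C^\alpha(M,V),
\end{equation}
and that
\begin{equation}\label{lin2}
\lambda\cong\cB(\lambda)\prec\cB(H)\prec C^\alpha(D,\cB(H))\prec C^\alpha(D,H).
\end{equation}
Then all spaces in the lemma are $\prec E$. Moreover, $E\prec C^\alpha(M,H)$ and $E\cong E\times E$ give $C^\alpha(M,H)\cong C^\alpha(M,H)\times E\cong E$.

Proof of (\ref{lin1}). Each point of a manifold with corners has a neighbourhood diffeomorphic to a closed cube. So there are products of embeddings $\varphi_l\colon D\to M$ whose images form a locally finite family with interiors covering $M$. Let $(h_l)$ be a smooth partition of unity subordinate to these interiors. The map $f\mapsto(f\circ\varphi_l)_l$ has the continuous linear left inverse $(g_l)\mapsto\sum_lh_l\cdot(g_l\circ\varphi_l^{-1})$. This gives the first relation. For the second, the map $(g_l)\mapsto\sum_l(\cE g_l)\circ\kappa_l^{-1}$ has the left inverse $f\mapsto(f\circ\kappa_l|_D)_l$. In both sums, the terms are extended by zero.

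Proof of (\ref{lin2}). Constant maps show that $\cB(H)\prec C^\alpha(D,\cB(H))$. In Case~I, the other relations follow from (F2) and the classical isomorphisms $s\widehat\otimes s\cong s$ and $C^\infty([-1,1]^q,V)\cong s\widehat\otimes V$ for $q\geq1$ (see \cite{MaV} and \cite{Glo}).

In Case~II, we use Ciesielski's isomorphism $\cB(V)\cong c_0(V)$ \cite{Cie}, whose proof works for every Banach space $V$. For a dyadic interval $J=[a,b]\sub I$, put
\[
u_J:=|J|^{-1/2}\Big(u\Big(\frac{a+b}2\Big)-\frac{u(a)+u(b)}2\Big).
\]
Then $u\mapsto(u(0),u(1),(u_J)_J)$ is a continuous linear injection $\cB(V)\to c_0(V)$. Its inverse adds $\sum_J|J|^{1/2}\varphi_J\,u_J$ to an affine function, where $\varphi_J$ is the tent function of height $1$ on $J$. This series converges in $\cB(V)$, because its partial sums are Lipschitz and
\[
\sum_J|J|^{1/2}|\varphi_J(t)-\varphi_J(t')|\leq2\sum_{l\geq0}2^{-l/2}\min(1,2^{l+1}|t-t'|)\leq C|t-t'|^{1/2}.
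\]
Thus $c_0\cong\cB(c_0)\prec\cB(H)$, and it remains to show that $C^\alpha(D,c_0(H))\prec C^\alpha(D,H)$.

By (F2), it suffices to treat a single factor on which the order of differentiability is finite. So assume that $n=1$ and $\alpha=k<\infty$. Then $C^k(D,c_0(H))=c_0(C^k(D,H))$. Define
\[
\Xi\colon c_0(C^k(D,H))\to C^k(D,H),\qquad(g_j)\mapsto\sum_jr_j^k\,(\cE g_j)\circ\iota_j^{-1}|_D.
\]
The terms have disjoint supports, and the $j$th term has $C^k$-norm at most $C\|g_j\|_{C^k}$. So the series converges in $C^k(D,H)$, the map $\Xi$ is continuous, and its values have vanishing $k$-jet at $0$.

For $f\in C^k(D,H)$, let $Rf$ be $f$ minus its Taylor polynomial of order $k$ at $0$. By Taylor's theorem, the functions $r_j^{-k}(Rf)\circ\iota_j|_D$ have $C^k$-norm at most $C\|f\|_{C^k}$ and tend to $0$ in $C^k(D,H)$. Hence $f\mapsto(r_j^{-k}(Rf)\circ\iota_j|_D)_j$ is a continuous linear left inverse of $\Xi$.
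\end{proofof}

\end{document}
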